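\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pair correlation of the zeros of $\xi'$: a short proof]
{A short proof of the pair correlation formula for the zeros of $\xi'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann Hypothesis, Farmer and Gonek found the form factor
$F_1(\alpha,T)$ of the zeros of the derivative of Riemann's $\xi$-function for
$|\alpha|<1$. We give a short proof of their theorem, with an explicit error
term. Cauchy's inequality and the identity $\zeta=\exp(\log\zeta)$ provide a
majorant for the squares of the Dirichlet coefficients that occur. The majorant
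has no cross terms and is exact on squarefree integers, so no mixed moments of
convolutions of the von Mangoldt function are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\xi(s)=\tfrac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
This function is entire of order one and is unchanged by $s\mapsto 1-s$. On the
Riemann Hypothesis (RH) every zero of $\xi'$ has the form $\frac12+i\g$ with
$\g$ real. Zeros will always be counted with multiplicity. Let $N_1(T)$ be the
number with $0<\g\le T$, and define the form factor
\[
F_1(\alpha,T)=\frac1{N_1(T)}\sum_{0<\g,\g'\le T}T^{i\alpha(\g-\g')}w(\g-\g'),
\qquad w(u)=\frac4{4+u^2}.
\]
Our purpose is to give a simple proof of the following quantitative version of
the main theorem of Farmer and Gonek~\cite{FG}, which was later published jointly
with Lee~\cite{FGL}.

\begin{theorem}\label{thm:main}
Assume RH. Put $\delta=\log\log T/\log T$ and
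\[
f(\alpha)=|\alpha|-4|\alpha|^2
+\sum_{k=1}^\infty\frac{(k-1)!}{(2k)!}(2|\alpha|)^{2k+1}.
\]
Then for large $T$ and $|\alpha|<1$,
\[
F_1(\alpha,T)=(1+O(\delta))\,T^{-2|\alpha|}\log T+f(\alpha)
+O\bigl(\delta+T^{|\alpha|-1}\bigr).
\]
\end{theorem}

All implied constants in this paper are absolute. In particular the last error
tends to zero uniformly for $|\alpha|\le1-\delta$. In \cite{FG} the series stops
at an arbitrary large $K$ and the error is written $o_K(1)$. That error has to be
understood to include the omitted terms, since otherwise the statements for $K$
and $K+1$ would conflict; the result is quoted with the whole series
in~\cite{S}. As $\binom{2k}{k}\ge4^k/(2k)$, the $k$th term is at most $4/k!$, and
stopping at $K$ changes $f(\alpha)$ by at most $4/K!$.

The prototype of Theorem~\ref{thm:main} is Montgomery's theorem~\cite{M} on the
zeros of $\xi$, in which $|\alpha|$ takes the place of $f(\alpha)$. Farmer and
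Gonek used their formula to find small gaps between zeros of $\xi'$, and to show
on RH that over $85.84\%$ of these zeros are simple. Chirre, Gon\c calves and
de~Laat~\cite{CGL} raised the proportion to $88.25\%$. Recently Alp\"oge and
Furman~\cite[\S7]{AF} obtained $86.8\%$ without RH. Form factors for the higher
derivatives were computed by Bian~\cite{B}.

Section~\ref{sec:earlier} compares the present argument with the original one.
Section~\ref{sec:explicit} states an explicit formula, and
Section~\ref{sec:begin} turns $F_1$ into a mean square. The theorem is deduced in
Section~\ref{sec:main} from an arithmetic proposition, whose proof occupies
Section~\ref{sec:arith}. The explicit formula is proved in
Section~\ref{sec:explicitproof}.

\section{Earlier work and the role of squarefree integers}\label{sec:earlier}

\subsection{The original proof}
Farmer and Gonek follow Montgomery in taking the mean square of an explicit
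formula. They expand $\xi''/\xi'$ as a series whose coefficients involve the
$k$-fold Dirichlet convolutions $\Lambda_k=\Lambda*\dots*\Lambda$ of the von
Mangoldt function. We take from them this plan, the expansion, and the kernel in
the explicit formula.

Most of their work goes into two difficulties. First, squaring the coefficients
produces a two-parameter family of mixed moments. These are reduced to the sums
$\sum_{n\le y}\Lambda_j(n)\Lambda_k(n)$, which are evaluated recursively, with
separate arguments for $j=k$, for $j\ne k$, for small indices, and for repeated
prime factors. Second, the coefficients depend on $s$ through the gamma factor.
They therefore have poles, which are met when contours are moved, and the usual
mean value theorem does not apply directly.

\subsection{The present proof}
We avoid the first difficulty by means of the pointwise inequality
\[
\Bigl|\sum_k b_k\Lambda_k(n)\Bigr|^2\le\sum_k k!\,|b_k|^2\lambda_k(n),
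\]
where $\lambda_k$ is the $k$-fold convolution of $\Lambda\log$. Equality holds
for squarefree $n$. Our mean square thus lies between the sums of the right side
over squarefree integers and over all integers, and one induction evaluates both.
This is the main new step. A similar use of Cauchy's inequality on the
coefficients of an exponential is familiar from the Lebedev--Milin
inequalities~\cite[\S5.1]{Du}.

For the second difficulty we replace the logarithmic derivative of the gamma
factor by a complex parameter $\ell$ before integrating. Treating this quantity
as a constant is customary in Levinson's method~\cite{L,C}, and no novelty is
claimed for it. For each $\ell$ we then have an ordinary Dirichlet polynomial,
and Cauchy's integral formula accounts for the variation of $\ell$ with the
height. The spike at $\alpha=0$ is the first term of this polynomial, so
different ranges of $\alpha$ need not be distinguished.

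These comparisons refer to \cite{FG}. We have not consulted the journal
version~\cite{FGL} or the formalization that accompanies~\cite{AF}.

\subsection{Results assumed}
Besides Hadamard's factorization theorem and Stirling's formula, we use the
Riemann--von Mangoldt formula for the zeros of $\xi$ and the prime number theorem
(see~\cite{D}), in the forms
\begin{equation}\label{eq:classical}
N(T)=\frac T{2\pi}\log\frac T{2\pi e}+O(\log T),\qquad
\sum_{p\le y}\log^2p=y\log y+O(y).
\end{equation}
We also use the mean value theorem of Montgomery and Vaughan
\cite[Corollary~3]{MV}: for a finite sum and $U<V$,
\begin{equation}\label{eq:MV}
\int_U^V\Bigl|\sum_n c_nn^{-it}\Bigr|^2dt=\sum_n|c_n|^2\bigl(V-U+O(n)\bigr).
\end{equation}
Its use in pair correlation is standard; see~\cite{G}.

\section{The zeros and an explicit formula}\label{sec:explicit}

From now on RH is assumed. We begin by recalling why the zeros of $\xi'$ and
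$\xi$ interlace. If $\g_0$ runs over the ordinates of the zeros of $\xi$, with
$\pm\g_0$ taken together, then
\[
\frac{\xi'}{\xi}\bigl(\tfrac12+z\bigr)=\sum_{\g_0}\frac1{z-i\g_0}.
\]
The real part has the sign of $\Re z$, so $\xi'$ has no zeros off the critical
line. Between consecutive distinct ordinates, $\sum 1/(t-\g_0)$ falls from
$+\infty$ to $-\infty$ with negative derivative. Each such gap therefore contains
exactly one zero of $\xi'$. Also a zero of $\xi$ of order $m$ is a zero of $\xi'$
of order $m-1$. Hence $N_1(T)=N(T)+O(1)$, and \eqref{eq:classical} gives
\begin{equation}\label{eq:count}
2\pi N_1(T)=T(\log T+O(1)),\qquad \sum_{t\le\g\le t+1}1\ll\log(|t|+2).
\end{equation}

For complex $\ell\ne0$ define
\begin{equation}\label{eq:a}
a(n,\ell)=-\Lambda(n)+\log n\sum_{k\ge1}\frac{\Lambda_k(n)}{k\,\ell^k}.
\end{equation}
The sum is finite, since $\Lambda_k(n)=0$ when $2^k>n$. For $x\ge1$ put
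\[
S(t)=\sum_\g\frac{2x^{i(\g-t)}}{1+(t-\g)^2},
\]
and for $t>0$ put $\ell(t)=\frac12\log(t/2\pi)+\pi i/4$. The following is proved
in Section~\ref{sec:explicitproof}.

\begin{proposition}\label{prop:explicit}
For $x\ge1$, $Y\ge1$, and $t$ larger than an absolute constant,
\[
S(t)=\frac{\log t}x+\sum_{2\le n\le Y}\frac{a(n,\ell(t))}{n^{1/2+it}}
\min\Bigl(\frac nx,\frac xn\Bigr)
+O\Bigl(\frac1x+\frac{x^{3/4}\log^2t}t+\frac x{Y^{1/4}}\Bigr).
\]
\end{proposition}

\section{Beginning of the proof}\label{sec:begin}

Since $F_1$ is even in $\alpha$, we may suppose that $0\le\alpha<1$. In this
section and the next,
\[
x=T^\alpha,\qquad L=\log T,\qquad M=\frac{L^2}{x^2}+L,\qquad
\|\Phi\|^2=\frac1T\int_{T/L^2}^T|\Phi(t)|^2\,dt.
\]
The sum over zeros is treated as in Montgomery~\cite{M}.

\begin{lemma}\label{lem:zeros}
We have $(L+O(1))F_1(\alpha,T)=\|S\|^2+O(1)$.
\end{lemma}

\begin{proof}
Let $S_T$ be the part of $S$ with $0<\g\le T$. Since
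\[
\int_{-\infty}^\infty\frac{4\,dt}{(1+(t-\g)^2)(1+(t-\g')^2)}=2\pi w(\g-\g'),
\]
we have $\int_{-\infty}^\infty|S_T|^2\,dt=2\pi N_1(T)F_1(\alpha,T)$. Let
$d(t)=1+\min(|t|,|t-T|)$. By \eqref{eq:count}, $S\ll L$ and $S-S_T\ll L/d(t)$ on
$[0,T]$, while $S_T\ll L/d(t)$ outside $[0,T]$. It follows that
\[
\int_{-\infty}^\infty|S_T|^2\,dt=\int_0^T|S|^2\,dt+O(L^3)=T\|S\|^2+O(T).
\]
Divide by $T$ and use \eqref{eq:count}.
\end{proof}

On the other side of the explicit formula we introduce the Dirichlet polynomials
\[
D(t,\ell)=\frac Lx+\sum_{2\le n\le T^5}\frac{a(n,\ell)}{n^{1/2+it}}
\min\Bigl(\frac nx,\frac xn\Bigr).
\]
For $T/L^2\le t\le T$ we have $\log t=L+O(\delta L)$. Thus
Proposition~\ref{prop:explicit}, with $Y=T^5$, shows that in this range
\begin{equation}\label{eq:SD}
S(t)-D(t,\ell(t))\ll\frac{\delta L}x+\frac{L^4}{T^{1/4}}\ll\delta M^{1/2}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

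The arithmetic we need is contained in the next proposition, which is proved in
Section~\ref{sec:arith}.

\begin{proposition}\label{prop:arith}
If $\ell$ is complex, $|\ell|\ge1$, and $0\le\log y\le20|\ell|$, then
\[
\sum_{n\le y}|a(n,\ell)|^2=y\log y\left(1-2\Re\frac{\log y}\ell
+2\sum_{k=1}^\infty\frac{(k-1)!}{(2k)!}\Bigl|\frac{\log y}\ell\Bigr|^{2k}\right)
+O(y).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\ell$ be independent of $t$ and lie in the disc $|\ell-L/2|\le L/4$.
For $y>0$ put
\[
A(y)=\sum_{n\le\min(y,T^5)}|a(n,\ell)|^2,\qquad
\phi(y)=\frac1y\min\Bigl(\frac yx,\frac xy\Bigr)^2.
\]
Proposition~\ref{prop:arith} applies for $1\le y\le T^5$, so $A(y)\ll yL$ for
all $y>0$. Moreover $|y\phi'(y)|\le3\phi(y)$, $\int_0^\infty\phi\,dy=1$, and
$\int_0^\infty y\phi\,dy=4x/3$. Integrating by parts, we get
$\int_0^\infty\phi\,dA\ll L$ and $\int_0^\infty y\phi\,dA\ll xL$. Therefore
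\eqref{eq:MV} gives
\begin{equation}\label{eq:Dmean}
\|D(\cdot,\ell)\|^2=\frac{L^2}{x^2}+\int_0^\infty\phi\,dA
+O\Bigl(1+\frac{xL}T\Bigr)\ll M.
\end{equation}

At the center $\ell=L/2$ the proposition says that $A(y)=yLf(\log y/L)+O(y)$ for
$1\le y\le T^5$. Since $f$ is Lipschitz on $[0,5]$, this implies
\[
A(y)=yLf(\alpha)+O\bigl(y+y|\log(y/x)|\bigr).
\]
The last formula also holds for $y<1$, because $Lf(\alpha)\ll\log x$, and for
$y>T^5$, because $\log(y/x)>L$ there. Hence
$\int_0^\infty\phi\,dA=-\int_0^\infty A\phi'\,dy=Lf(\alpha)+O(1)$, and
\begin{equation}\label{eq:center}
\|D(\cdot,L/2)\|^2=\frac{L^2}{x^2}+Lf(\alpha)+O\Bigl(1+\frac{xL}T\Bigr).
\end{equation}

Now we let $\ell$ vary with $t$. Being a polynomial in $1/\ell$, the function
$D(t,\ell)$ is analytic on our disc. For $T/L^2\le t\le T$ we have
$\ell(t)-L/2\ll\delta L$, so Cauchy's formula on the boundary circle gives
\begin{align*}
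D(t,\ell(t))-D(t,L/2)
&=\frac{\ell(t)-L/2}{2\pi i}\oint\frac{D(t,\ell)\,d\ell}{(\ell-\ell(t))(\ell-L/2)}\\
&\ll\delta\int_0^{2\pi}\bigl|D\bigl(t,\tfrac L2+\tfrac L4e^{i\theta}\bigr)\bigr|\,d\theta.
\end{align*}
By Minkowski's inequality and \eqref{eq:Dmean}, the right side has norm
$O(\delta M^{1/2})$. With \eqref{eq:SD} this shows that
$\|S-D(\cdot,L/2)\|\ll\delta M^{1/2}$. Since $\|D(\cdot,L/2)\|\ll M^{1/2}$, we
conclude from \eqref{eq:center} that
\[
\|S\|^2=\frac{L^2}{x^2}+Lf(\alpha)+O\Bigl(\delta M+\frac{xL}T\Bigr).
\]
The theorem follows from Lemma~\ref{lem:zeros} on dividing by $L+O(1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:arith}}\label{sec:arith}

Write $\lambda(n)=\Lambda(n)\log n$, and let $\lambda_k$ be the $k$-fold
Dirichlet convolution of $\lambda$. We bound $|a(n,\ell)|^2$ by a linear
combination of the $\lambda_k(n)$, and then find the mean of each $\lambda_k$.

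\subsection{Reduction to $\lambda_k$}

\begin{lemma}\label{lem:majorant}
For $n\ge2$ and any complex numbers $b_1,b_2,\dots$,
\[
\Bigl|\sum_{k\ge1}b_k\Lambda_k(n)\Bigr|^2\le\sum_{k\ge1}k!\,|b_k|^2\lambda_k(n).
\]
Equality holds if $n$ is squarefree.
\end{lemma}

\begin{proof}
Let $\mathbf q=(q_1,\dots,q_k)$ run over the ordered tuples of prime powers, of
every length $k$, whose product is $n$. Set
\[
W(\mathbf q)=\frac1{k!}\prod_{j=1}^k\frac{\Lambda(q_j)}{\log q_j},\qquad
X(\mathbf q)=k!\,b_k\prod_{j=1}^k\log q_j.
\]
Comparing coefficients of $n^{-s}$ in
\[
\zeta(s)=\exp\Bigl(\sum_{q\ge2}\frac{\Lambda(q)}{\log q}\,q^{-s}\Bigr)
\qquad(\Re s>1),
\]
we see that $\sum W(\mathbf q)=1$. Cauchy's inequality now gives
$|\sum WX|^2\le\sum W|X|^2$, which is the stated inequality. If $n$ is
squarefree, every $\mathbf q$ is an ordering of its prime factors. Then $X$ is
constant and there is equality.
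\end{proof}

\subsection{The estimation of $\sum\lambda_k(n)$}
Put $g_j(u)=u^j/j!$, with $g_0=1$.

\begin{lemma}\label{lem:mean}
There is an absolute constant $C$ such that, for all $k\ge1$ and $u\ge0$,
\[
\Bigl|e^{-u}\sum_{n\le e^u}\lambda_k(n)-g_{2k-1}(u)\Bigr|\le k^2C^kg_{2k-2}(u).
\]
The same is true when the sum is restricted to squarefree $n$.
\end{lemma}

\begin{proof}
Fix $k$. A prime on a sum will mean that the variable is restricted to some set
of integers that contains all but at most $k$ of the primes. The higher prime
powers contribute $O(e^u)$ to $\sum_{n\le e^u}\lambda(n)$, and so does any single
prime. Hence \eqref{eq:classical} gives
\begin{equation}\label{eq:base}
\Bigl|e^{-u}\sideset{}{'}\sum_{n\le e^u}\lambda(n)-u\Bigr|\le Ck
\end{equation}
for a suitable absolute $C\ge1$. After increasing $C$, we also have, for all
$j\ge0$ and $u\ge0$,
\begin{gather}
\Bigl|\sideset{}{'}\sum_{n\le e^u}\frac{\lambda(n)}n\,g_j(u-\log n)-g_{j+2}(u)\Bigr|
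\le Ck\,g_{j+1}(u),\label{eq:step}\\
\sum_{n\le e^u}\frac{\lambda(n)}n\,g_j(u-\log n)\le C\,g_{j+2}(u).\label{eq:upper}
\end{gather}
For $j=0$ these follow by partial summation when $u\ge\log2$, and the sums are
empty when $u<\log2$. Integration from $0$ to $u$ takes each inequality from $j$
to $j+1$, with the same constant.

For $1\le r\le k$ consider any nested sum
\[
R_r(u)=e^{-u}\sideset{}{'}\sum_{n_1\le e^u}\lambda(n_1)
\sideset{}{'}\sum_{n_2\le e^u/n_1}\lambda(n_2)\ \cdots
\sideset{}{'}\sum_{n_r\le e^u/(n_1\cdots n_{r-1})}\lambda(n_r),
\]
where the restriction on each variable may depend on the preceding variables. We
claim that
\[
|R_r(u)-g_{2r-1}(u)|\le rk\,C^rg_{2r-2}(u).
\]
For $r=1$ this is \eqref{eq:base}. Next,
\[
R_{r+1}(u)=\sideset{}{'}\sum_{n\le e^u}\frac{\lambda(n)}n\,R_r(u-\log n),
\]
where the inner nested sum $R_r$ may vary with $n$. Insert the claim for $r$, and
apply \eqref{eq:step} to the main term and \eqref{eq:upper} to the error. We
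obtain $g_{2r+1}(u)$ with an error at most $(Ck+rkC^{r+1})g_{2r}(u)$. This proves
the claim for $r+1$.

Both sums in the lemma are instances of $R_k(u)$. For the first we impose no
restrictions. For the second we require each $n_j$ to be a prime different from
$n_1,\dots,n_{j-1}$.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop:arith}}
Apply Lemma~\ref{lem:majorant} to \eqref{eq:a}, with $b_1=(\log n)/\ell-1$ and
$b_k=(\log n)/(k\ell^k)$ for $k\ge2$. The right side of the lemma becomes
\[
m(n)=\lambda(n)-2\Re(1/\ell)\,\lambda(n)\log n+h(n)\log^2n,\qquad
h(n)=\sum_{k\ge1}\frac{k!}{k^2|\ell|^{2k}}\lambda_k(n).
\]
Consequently
\begin{equation}\label{eq:sandwich}
\sum_{\substack{n\le y\\ n\text{ squarefree}}}m(n)
\le\sum_{n\le y}|a(n,\ell)|^2\le\sum_{n\le y}m(n).
\end{equation}
In what follows $n$ may run either over all integers or over the squarefree ones.
Write $u=\log y$, so that $0\le u\le20|\ell|$. By Lemma~\ref{lem:mean},
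\[
\sum_{n\le y}h(n)=2y\sum_{k\ge1}\frac{(k-1)!}{(2k)!}\frac{u^{2k-1}}{|\ell|^{2k}}
+O\Bigl(\frac y{|\ell|^2}\sum_{k\ge1}\frac{k!\,C^k20^{2k-2}}{(2k-2)!}\Bigr).
\]
The last series converges. Thus the error is $O(y/|\ell|^2)$ and the whole
expression is $O(y/|\ell|)$, throughout the range of $y$. Partial summation gives
\[
\sum_{n\le y}h(n)\log^2n=u^2\sum_{n\le y}h(n)+O\Bigl(\frac{yu}{|\ell|}\Bigr)
=2yu\sum_{k\ge1}\frac{(k-1)!}{(2k)!}\Bigl|\frac u\ell\Bigr|^{2k}+O(y).
\]
From the case $k=1$ of Lemma~\ref{lem:mean} we have in the same way
\[
\sum_{n\le y}\lambda(n)=yu+O(y),\qquad
\sum_{n\le y}\lambda(n)\log n=yu^2+O(y|\ell|).
\]
So both outer sums in \eqref{eq:sandwich} satisfy the formula in
Proposition~\ref{prop:arith}, and hence the middle sum does too. \qed

\section{Proof of the explicit formula}\label{sec:explicitproof}

Write $H=\xi''/\xi'$. We prove Proposition~\ref{prop:explicit} by evaluating
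\[
I=\frac1{2\pi i}\int_{\Re z=3/4}H\bigl(\tfrac12+it+z\bigr)\frac{2x^z}{1-z^2}\,dz
\]
term by term in two ways.

\subsection{The sum over zeros}
The function $\xi'(\frac12+z)$ is odd and entire of order one. Hadamard's theorem
therefore gives
\[
H\bigl(\tfrac12+z\bigr)=\sum_\g\frac1{z-i\g}=\sum_\g\frac z{z^2+\g^2},
\]
with $\pm\g$ taken together in the first sum. By \eqref{eq:count}, on the line
$\Re z=3/4$ we have
\begin{equation}\label{eq:Hbound}
\sum_\g\Bigl|\frac z{z^2+\g^2}\Bigr|
\ll\sum_{|\g|\le2|z|}\frac1{|z-i\g|}+\sum_{|\g|>2|z|}\frac{|z|}{\g^2}
\ll\log^2(|z|+2).
\end{equation}
So we may integrate the paired series termwise. As $x\ge1$, for each fraction
$1/(z+it-i\g)$ we can close the contour to the left, collecting the residues at
$z=i(\g-t)$ and $z=-1$. This yields
\begin{equation}\label{eq:Izeros}
I=\sum_\g\Bigl(\frac{2x^{i(\g-t)}}{1+(t-\g)^2}+\frac{x^{-1}}{-1+it-i\g}\Bigr)
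=S(t)-\frac1x\,\overline{H\bigl(\tfrac32+it\bigr)}.
\end{equation}

\subsection{The sum over integers}
Let $P(s)=-\zeta'(s)/\zeta(s)=\sum\Lambda(n)n^{-s}$, and write $\xi'/\xi=G-P$.
For $\Re s\ge5/4$ the functions $P$ and $P'$ are bounded, and Stirling's formula
gives
\[
G(s)=\frac12\log\frac s{2\pi}+O\Bigl(\frac1{|s|}\Bigr),\qquad G'(s)\ll\frac1{|s|}.
\]
Put $\ell=\ell(t)$, and let $s=\sigma+i(t+v)$ with $5/4\le\sigma\le3/2$ and
$|v|\le t/2$. Then $G(s)=\ell+O((1+|v|)/t)$. Differentiating $\xi'=(G-P)\xi$
logarithmically, we find for large $t$ that
\begin{equation}\label{eq:freeze}
H=G-P+\frac{G'-P'}{G-P}=\ell-P-\frac{P'}{\ell-P}+O\Bigl(\frac{1+|v|}t\Bigr).
\end{equation}
In particular $H(\frac32+it)=\frac12\log t+O(1)$.

We may suppose that $|\ell|\ge P(5/4)+1$. Then, on the whole half-plane
$\Re s\ge5/4$, the main term in \eqref{eq:freeze} is
\begin{equation}\label{eq:series}
\ell-P-\sum_{k\ge1}\frac{(P^k)'}{k\,\ell^k}=\ell+\sum_{n\ge2}\frac{a(n,\ell)}{n^s}.
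\end{equation}
The same expansion with absolute values justifies the rearrangement and shows
that
\begin{equation}\label{eq:abs}
\sum_{n\ge2}\frac{|a(n,\ell)|}{n^{5/4}}
\le P(5/4)+\frac{|P'(5/4)|}{|\ell|-P(5/4)}\ll1.
\end{equation}

Now replace $H$ in $I$ by \eqref{eq:series}, writing $z=3/4+iv$. For $|v|>t/2$
both functions are $O(\log^2|v|)$, by \eqref{eq:Hbound} and \eqref{eq:abs}. The
error made is therefore
\[
\ll x^{3/4}\Bigl(\int_0^{t/2}\frac{1+v}{t(1+v^2)}\,dv
+\int_{t/2}^\infty\frac{\log^2v}{v^2}\,dv\Bigr)\ll\frac{x^{3/4}\log^2t}t.
\]
Closing the contour to the left or to the right shows that
\[
\frac1{2\pi i}\int_{\Re z=3/4}\frac{2y^z}{1-z^2}\,dz=\min(y,1/y)\qquad(y>0).
\]
By \eqref{eq:abs} we may integrate termwise, and so
\[
I=\frac\ell x+\sum_{n\ge2}\frac{a(n,\ell)}{n^{1/2+it}}
\min\Bigl(\frac nx,\frac xn\Bigr)+O\Bigl(\frac{x^{3/4}\log^2t}t\Bigr).
\]
The terms with $n>Y$ contribute at most
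$x\sum_{n>Y}|a(n,\ell)|n^{-3/2}\ll xY^{-1/4}$. Finally
$\ell+\overline{H(\frac32+it)}=\log t+O(1)$, and comparison with
\eqref{eq:Izeros} gives Proposition~\ref{prop:explicit}. \qed

\end{document}
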